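\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand\Rr{{\mathbb R}}
\newcommand\Cc{{\mathbb C}}
\newcommand\Lbar{{\overline L}}
\newcommand\nubar{{\overline \nu}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Singularities and Lax degeneracies of the periodic Toda chain:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodic Toda chain of $n$ particles has $n$ commuting integrals.
Foxman and Robbins proved that the number of independent linear relations
amongst their gradients at a point equals the number of degenerate
eigenvalues of the periodic and antiperiodic Lax matrices there. We give
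a short proof of this theorem which uses only $2\times2$ matrices and
polynomials in one variable. The partial derivatives of the Floquet
discriminant are shown to span the multiples, of degree less than $n$, of
a single polynomial. The degree of this polynomial is the number of
relations, and its roots are the degenerate eigenvalues.

Brief derivations are also given of the symplectic structure and elliptic
type of the singular sets, and of the relation between Maslov indices and
eigenvector holonomies.
\end{abstract}

\section{Introduction}\label{sec:intro}

The periodic Toda chain describes $n\ge2$ particles coupled cyclically by
exponential forces. Its phase space is $\Rr^{2n}$, with points $z=(q,p)$,
and we take its Hamiltonian to be
\begin{equation}
  H=\sum_{r=1}^n\left(\tfrac12p_r^2+b_r^2\right),\qquad
  b_r=e^{(q_r-q_{r+1})/2},
\end{equation}
where $q_r$ and $p_r$ have period $n$ in $r$.

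The model is due to Toda \cite{toda}, and its integrals were found by
H\'enon \cite{henon} and Flaschka \cite{flaschka}. They form a map
$F:\Rr^{2n}\to\Rr^n$, whose components are spectral invariants of two
symmetric matrices $L$ and $\Lbar$, the periodic and antiperiodic Lax
matrices. For the spectral theory of these matrices, see van Moerbeke
\cite{vm}.

The singularities of the chain are the critical points of $F$. They were
determined by Foxman and Robbins, whose main theorem
\cite[Theorem~3.1]{FR} states that, at every point, the corank of $dF$ is
the total number of degenerate eigenvalues of $L$ and $\Lbar$. Their proof
establishes two inequalities. For one, they construct Lax generators for
all the higher flows and embed the relations amongst the $dF_j$ in the
commutants of $L$ and $\Lbar$. For the other, they use annihilating
polynomials. Both depend on a combinatorial analysis of the matrices
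$L^j-\Lbar^j$.

Bolsinov and Izosimov \cite{BI} later recovered the singularities and
their type from the bi-Hamiltonian structure of the chain. This avoids the
higher flows, but rests on the general theory of Poisson pencils and their
Jordan--Kronecker decomposition. The singularities can also be studied
through the global Birkhoff coordinates of Henrici and Kappeler
\cite{HK1,HK2}, which are built from Abelian integrals. For other
integrable systems, the relation to singular spectral curves is developed
by Izosimov \cite{izosimov}.

Our purpose is to give an elementary proof of the theorem of Foxman and
Robbins. It involves no flows, Poisson brackets or normal forms, and it
obtains the corank directly, as the degree of a polynomial. In
Section~\ref{sec:transfer} we multiply two $2\times2$ matrices in both
orders, and read off two identities for the derivatives of the
discriminant. In Section~\ref{sec:sing} we deduce the theorem by
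considering a polynomial of least degree in the span of these derivatives.
These two sections contain the whole proof.

The ingredients of Section~\ref{sec:transfer} are classical, and are
proved here for completeness. The $2\times2$ matrices are those used by
Sklyanin \cite{sklyanin}. The two identities are a form of the Lenard
relations of the chain, which also underlie the bi-Hamiltonian treatments
\cite{GZ,BI}. The idea that a loss of rank is measured by a common factor
of the entries of a $2\times2$ polynomial matrix is familiar from the
Mumford system (see, eg, \cite{fittouhi}). Our contribution is the
least-degree argument, which passes from the Lenard relations straight to
the corank.

The remaining sections treat consequences of the theorem, also due to
Foxman and Robbins. In Section~\ref{sec:structure} we obtain the local
structure of the singular sets, by a condensed form of their Wronskian
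calculation. In Section~\ref{sec:maslov} we obtain their formula for the
Maslov index modulo $4$, computing directly the local contribution for
which they appeal to \cite{FR1}.

\section{Transfer matrices}\label{sec:transfer}

Consider the difference equation
\begin{equation}\label{eq:diff}
  b_rv_{r+1}+p_rv_r+b_{r-1}v_{r-1}=xv_r .
\end{equation}
The Lax matrices $L$ and $\Lbar$ represent its left-hand side acting on
periodic sequences ($v_{r+n}=v_r$) and antiperiodic sequences
($v_{r+n}=-v_r$) respectively. They are real and symmetric, with diagonal
$p_1,\dots,p_n$, adjacent diagonals $b_1,\dots,b_{n-1}$, and corner
entries $b_n$ for $L$ and $-b_n$ for $\Lbar$. (For $n=2$ the off-diagonal
entries are $b_1\pm b_2$.) The integrals of motion are
\begin{equation}
  F_j=\tfrac1j\Tr L^j,\qquad 1\le j\le n .
\end{equation}

In terms of the vectors
$y_r=(e^{-q_r/2}v_r,\ e^{q_{r-1}/2}v_{r-1})^T$, equation (\ref{eq:diff})
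reads $y_{r+1}=A_ry_r$, where
\begin{equation}
  A_r(x)=\begin{pmatrix}x-p_r&-e^{-q_r}\\ e^{q_r}&0\end{pmatrix}.
\end{equation}
The transfer matrices over a period, $T_r=A_{r+n-1}\cdots A_{r+1}A_r$,
have determinant one and are conjugate to each other. Their common trace
$\Delta(x)$ is the {\it discriminant}. When the trace is expanded,
off-diagonal entries of the $A_r$ occur in pairs, so
\begin{equation}\label{eq:leading}
  \Delta(x)=(x-p_1)\cdots(x-p_n)+\text{terms of degree at most $n-2$ in $x$}.
\end{equation}

\begin{prop}\label{prop:floquet}
The eigenvalues of $L$ and $\Lbar$ have multiplicity at most two. A number
$\lambda\in\Cc$ is a degenerate eigenvalue of $L$ if and only if
$T_1(\lambda)=I$, and of $\Lbar$ if and only if $T_1(\lambda)=-I$.
Moreover,
\begin{equation}\label{eq:char}
  \det(x-L)=\Delta(x)-2,\qquad \det(x-\Lbar)=\Delta(x)+2 .
\end{equation}
\end{prop}

\begin{proof}
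The map $v\mapsto y_1$ identifies the $\lambda$-eigenspace of $L$ with the
kernel of $T_1(\lambda)-I$. As $L$ is symmetric, this gives the statements
about multiplicities. As $\det T_1=1$, it also shows that every eigenvalue
of $L$ is a root of the monic polynomial $\Delta-2$. Hence
$\det(x-L)=\Delta-2$ wherever $L$ has $n$ distinct eigenvalues. This
happens on a nonempty open set (take the $p_r$ far apart), so the identity
holds everywhere by analyticity. For $\Lbar$, use $T_1(\lambda)+I$.
\end{proof}

We regard the partial derivatives
\begin{equation}
  g_r=-\frac{\partial\Delta}{\partial p_r},\qquad
  h_r=\frac{\partial\Delta}{\partial q_r}
\end{equation}
as polynomials in $x$.

\begin{prop}\label{prop:lenard}
For every $r$,
\begin{subequations}\label{eq:lenard}
\begin{align}
  xh_r&=p_rh_r+b_{r-1}^2g_{r-1}-b_r^2g_{r+1},\label{eq:lenard-a}\\
  x(g_r-g_{r+1})&=p_rg_r-p_{r+1}g_{r+1}+h_r+h_{r+1}.\label{eq:lenard-b}
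\end{align}
\end{subequations}
The polynomials $g_1,\dots,g_n,h_1,\dots,h_n$ all vanish at
$\lambda\in\Cc$ if and only if $T_1(\lambda)=\pm I$.
\end{prop}

\begin{proof}
Fix $r$, put $s=x-p_r$, and write
\[
  N=A_{r+n-1}\cdots A_{r+1}=
  \begin{pmatrix}\alpha&e^{-q_r}\beta\\ e^{q_r}\gamma&\delta\end{pmatrix}.
\]
Since $T_r=NA_r$ and $T_{r+1}=A_rN$, we have
\begin{equation}\label{eq:products}
  T_r=\begin{pmatrix}s\alpha+\beta&-e^{-q_r}\alpha\\
      e^{q_r}(s\gamma+\delta)&-\gamma\end{pmatrix},\quad
  T_{r+1}=\begin{pmatrix}s\alpha-\gamma&e^{-q_r}(s\beta-\delta)\\
      e^{q_r}\alpha&\beta\end{pmatrix}.
\end{equation}
The matrix $N$ does not involve $q_r$ or $p_r$. Differentiating the factor
$A_r$ in $\Delta=\Tr(NA_r)$ therefore gives $g_r=\alpha$ and
$h_r=\beta+\gamma$. Thus, for every $r$,
\begin{align}
  (T_r)_{12}&=-e^{-q_r}g_r,& (T_r)_{11}-(T_r)_{22}&=(x-p_r)g_r+h_r,
  \label{eq:entries1}\\
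  (T_{r+1})_{21}&=e^{q_r}g_r,& (T_{r+1})_{11}-(T_{r+1})_{22}&=(x-p_r)g_r-h_r.
  \label{eq:entries2}
\end{align}
From (\ref{eq:products}) and the formulas on the left,
\[
  sh_r=e^{-q_r}(T_r)_{21}+e^{q_r}(T_{r+1})_{12}
      =b_{r-1}^2g_{r-1}-b_r^2g_{r+1},
\]
which is (\ref{eq:lenard-a}). The formulas on the right give two
expressions for $(T_{r+1})_{11}-(T_{r+1})_{22}$, and equating them yields
(\ref{eq:lenard-b}).

Finally, (\ref{eq:entries1}) and (\ref{eq:entries2}) show that all the
$g_r$ and $h_r$ vanish at $\lambda$ if and only if all the $T_r(\lambda)$
are scalar. These matrices are conjugate and have determinant one, so this
means that $T_1(\lambda)=\pm I$.
\end{proof}

\section{Singularities and degenerate eigenvalues}\label{sec:sing}

Write $\nu$ for the number of degenerate eigenvalues of $L$, each counted
once, and $\nubar$ for the corresponding number for $\Lbar$.

\begin{thm}[Foxman and Robbins]\label{thm:main}
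At every point of $\Rr^{2n}$,
\begin{equation}
  \corank dF=\nu+\nubar .
\end{equation}
\end{thm}

\begin{proof}
Fix the point, and let $W$ be the real span of the polynomials $g_r$ and
$h_r$. By (\ref{eq:char}) and Newton's identities, the $n$ non-leading
coefficients of $\Delta$ are related to $F_1,\dots,F_n$ by a
diffeomorphism of $\Rr^n$. Hence $\rank dF=\dim W$.

We claim that
\begin{equation}\label{eq:shift}
  f\in W,\quad \deg f\le n-2\quad\Longrightarrow\quad xf\in W .
\end{equation}
Indeed, by (\ref{eq:leading}), each $g_r$ is monic of degree $n-1$, while
each $h_r$ has degree at most $n-2$. So $f$ is a linear combination of the
$h_r$ and the differences $g_r-g_{r+1}$, and (\ref{eq:lenard}) gives
$xf\in W$.

Let $P$ be a nonzero element of $W$ of least degree, say $k$. By
(\ref{eq:shift}), $W$ contains
\begin{equation}\label{eq:basis}
  P,\ xP,\ \dots,\ x^{n-1-k}P .
\end{equation}
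This list has one polynomial of each degree from $k$ to $n-1$, and no
other degrees occur in $W$. It is therefore a basis of $W$, and
$\corank dF=k$.

It remains to count the roots of $P$. Since $P$ belongs to $W$ and divides
every element of $W$, its complex roots are the common zeros of the $g_r$
and $h_r$. By Propositions~\ref{prop:floquet} and~\ref{prop:lenard}, these
are the $\nu+\nubar$ distinct degenerate eigenvalues of $L$ and $\Lbar$.
Each is a root of $\Delta-2$ or $\Delta+2$ of multiplicity exactly two,
and so a simple root of $\Delta'=\partial\Delta/\partial x$. But $\Delta$
depends on $x$ and $p$ only through the differences $x-p_r$, so that
$\Delta'=g_1+\dots+g_n$ is divisible by $P$. The roots of $P$ are
therefore simple, and $k=\nu+\nubar$.
\end{proof}

The basis (\ref{eq:basis}) also identifies the relations themselves.

\begin{cor}\label{cor:relations}
Let $\lambda_1,\dots,\lambda_k$ be the degenerate eigenvalues at a given
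point. Then $W$ consists of all real polynomials of degree less than $n$
which vanish at $\lambda_1,\dots,\lambda_k$. Equivalently, the equations
$d\Delta(\lambda_a)=0$, with the $\lambda_a$ held fixed, form a basis for
the linear relations amongst the $dF_j$ at that point.
\end{cor}

\section{Local structure of singular sets}\label{sec:structure}

Let $\Sigma_k$ be the set on which $\corank dF=k$. It is empty for $k=n$,
since $W\ne0$. From here on we use the Poisson bracket, with
$\{q_r,p_t\}=\delta_{rt}$, and the classical fact that $\{F_i,F_j\}=0$.
The flows of the $F_j$ preserve $\Delta$, and so, by
Theorem~\ref{thm:main}, they preserve each $\Sigma_k$.

Let $z_*\in\Sigma_k$, with degenerate eigenvalues
$\lambda_1,\dots,\lambda_k$. For $z$ near $z_*$, the Lax matrix to which
$\lambda_a$ belongs has two eigenvalues near $\lambda_a$, and the
corresponding invariant plane depends smoothly on $z$. In a smooth
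orthonormal basis of this plane, the Lax matrix takes the form
\begin{equation}\label{eq:block}
  \begin{pmatrix}\tau_a+\xi_a&\eta_a\\ \eta_a&\tau_a-\xi_a\end{pmatrix},
\end{equation}
with eigenvalues $\tau_a\pm(\xi_a^2+\eta_a^2)^{1/2}$. Simple eigenvalues
remain simple, so near $z_*$ Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:local}
  \corank dF=\#\{a\mid \xi_a=\eta_a=0\}.
\end{equation}
Let $u,v$ be the chosen basis at $z_*$, extended to solutions of
(\ref{eq:diff}). Their Wronskian $w_a=b_r(u_{r+1}v_r-u_rv_{r+1})$ is
independent of $r$, and is nonzero because $u$ and $v$ are independent.

\begin{prop}\label{prop:brackets}
At $z_*$ we have $\{\xi_a,\eta_a\}=w_a$. All other pairs amongst the $3k$
functions $\xi_a,\eta_a,\tau_a$ have zero bracket at $z_*$.
\end{prop}

\begin{proof}
For a fixed real eigenvector $\phi$ of $L(z_*)$ or $\Lbar(z_*)$, let
\[
  Q_\phi(z)=\sum_{r=1}^n\left(p_r\phi_r^2+2b_r\phi_r\phi_{r+1}\right),
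\]
which is $\phi\cdot L(z)\phi$ or $\phi\cdot\Lbar(z)\phi$ accordingly. The
block (\ref{eq:block}) is scalar at $z_*$, so the variation of the
orthonormal basis does not contribute to its derivative there. Thus, at
$z_*$,
\begin{equation}\label{eq:dQ}
  dQ_u=d\tau_a+d\xi_a,\quad dQ_v=d\tau_a-d\xi_a,\quad
  dQ_{u+v}=2(d\tau_a+d\eta_a).
\end{equation}
Let $\phi$ and $\psi$ have eigenvalues $\lambda$ and $\lambda'$, and put
$m_r=b_r(\phi_{r+1}\psi_r-\phi_r\psi_{r+1})$. At $z_*$, direct
differentiation and (\ref{eq:diff}) give, respectively,
\[
  \{Q_\phi,Q_\psi\}=\sum_{r=1}^n\phi_r\psi_r(m_r+m_{r-1}),\qquad
  m_r-m_{r-1}=(\lambda-\lambda')\phi_r\psi_r .
\]
If $\lambda\ne\lambda'$, the bracket is
$\sum_r(m_r^2-m_{r-1}^2)/(\lambda-\lambda')$, which vanishes because
$m_r^2$ is periodic. This deals with functions from different blocks. If
$\lambda=\lambda'$, the bracket is $2m_1\,\phi\cdot\psi$. Hence
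\[
  \{Q_u,Q_v\}=0,\qquad \{Q_u,Q_{u+v}\}=2w_a,\qquad \{Q_v,Q_{u+v}\}=-2w_a .
\]
By (\ref{eq:dQ}), $\{\tau_a,\xi_a\}=\{\tau_a,\eta_a\}=0$ and
$\{\xi_a,\eta_a\}=w_a$.
\end{proof}

\begin{thm}\label{thm:strata}
For $1\le k\le n-1$, the set $\Sigma_k$ is a symplectic submanifold of
codimension $2k$, lying in the closure of $\Sigma_j$ whenever $j<k$. It is
the disjoint union of $\binom{n-1}{k}$ nonempty, relatively open and
closed pieces, labelled by the eigenvalues which are degenerate.
\end{thm}

\begin{proof}
By (\ref{eq:local}), $\Sigma_k$ is locally the zero set of the $2k$
functions $\xi_a,\eta_a$. Their matrix of brackets is invertible, so they
form part of a coordinate system and their zero set is symplectic. Making
$k-j$ of the pairs $(\xi_a,\eta_a)$ nonzero produces points of $\Sigma_j$
arbitrarily close to $z_*$.

The roots of $\Delta-2$ are real and at most double. By Rolle's theorem,
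$\Delta'$ has $n-1$ simple real roots $c_1<\dots<c_{n-1}$, which depend
continuously on $z$. The degenerate eigenvalues are those $c_i$ with
$|\Delta(c_i)|=2$. The set of such indices $i$ can only shrink under a
small change of $z$, so it is locally constant on $\Sigma_k$. At $z=0$ we
have $\Delta(2\cos\theta)=2\cos n\theta$, and all $n-1$ indices occur. By
(\ref{eq:local}), every set of $k$ indices is realised near $z=0$.
\end{proof}

For the transverse dynamics we use the integrals $\Delta(\lambda_a)$,
whose flows fix $z_*$ by Corollary~\ref{cor:relations}.

\begin{thm}\label{thm:elliptic}
The flow of $\Delta(\lambda_a)$, linearised at $z_*$, rotates the pair
$(\xi_a,\eta_a)$ with frequency
\begin{equation}\label{eq:omega}
  \omega_a=\Delta''(\lambda_a)\,w_a\ne0,
\end{equation}
and fixes the other pairs. Thus every singularity is nondegenerate and of
elliptic type.
\end{thm}

\begin{proof}
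By (\ref{eq:char}) and (\ref{eq:block}),
\[
  \Delta(\lambda_a)\mp2=
  \left((\tau_a-\lambda_a)^2-\xi_a^2-\eta_a^2\right)\rho(z),
\]
where $\rho$ is smooth and $\rho(z_*)=\frac12\Delta''(\lambda_a)\ne0$.
By Proposition~\ref{prop:brackets}, the linearised equations are
$\dot\xi_a=-\omega_a\eta_a$ and $\dot\eta_a=\omega_a\xi_a$, with the other
pairs constant.
\end{proof}

This determines the frequencies for any linear combination $G$ of the
$F_j$ with $dG(z_*)=0$, such as the Hamiltonians used in \cite{FR}. By
Corollary~\ref{cor:relations},
$G=\text{const}+\sum_a\kappa_a\Delta(\lambda_a)+O(|F-F(z_*)|^2)$ for some
constants $\kappa_a$. The flows of the $F_j$ are tangent to $\Sigma_k$, so
the remainder does not affect the linearised transverse motion, and the
frequencies are $\kappa_a\omega_a$. (The arXiv version of
\cite[Theorem~4.2]{FR} has the Wronskian in the denominator of the
frequency. The calculation above places it in the numerator.)

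\section{Maslov indices and eigenvector holonomies}\label{sec:maslov}

Let $C$ be a closed curve in the regular set $\Sigma_0$. Along $C$, the
Hamiltonian vector fields $X_{F_j}$ span a Lagrangian plane. If $\Rr^{2n}$
is identified with $\Cc^n$, a real basis of a Lagrangian plane has nonzero
complex determinant, and the argument of the squared determinant does not
depend on the basis. The Maslov index $\mu(C)$ is the winding number of
this squared determinant \cite{arnold}. It is even, since the $X_{F_j}$
provide a single-valued basis.

On $\Sigma_0$ all eigenvalues are simple, and we number those of each Lax
matrix in increasing order. Let $\sigma_r(C)$ and $\overline\sigma_r(C)$
be the signs by which the $r$th real unit eigenvectors of $L$ and $\Lbar$
are multiplied after one circuit of $C$.

\begin{thm}\label{thm:maslov}
\begin{equation}\label{eq:maslov}
  (-1)^{\mu(C)/2}=\prod_{r\ \mathrm{even}}\sigma_r(C)\,\overline\sigma_r(C).
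\end{equation}
\end{thm}

\begin{proof}
Both sides define homomorphisms from $H_1(\Sigma_0)$ to $\{\pm1\}$. By
Theorem~\ref{thm:strata}, a generic disk spanning $C$ avoids $\Sigma_k$
for $k\ge2$ and meets $\Sigma_1$ transversally in finitely many points. It
therefore suffices to consider a small loop
$\xi+i\eta=\epsilon e^{i\theta}$ about a point $z_*\in\Sigma_1$, with the
other local coordinates fixed.

On this loop the block (\ref{eq:block}) has eigenvectors
$(\cos\frac\theta2,\sin\frac\theta2)$ and
$(-\sin\frac\theta2,\cos\frac\theta2)$, both of which change sign. They
have consecutive indices, and all other eigenvectors extend continuously
across $z_*$. So the right-hand side of (\ref{eq:maslov}) is $-1$.

At regular points the eigenvalues, and hence $\xi^2+\eta^2$, are locally
smooth functions of $F$. The Lagrangian plane on the loop thus contains
$Y_\theta=\cos\theta\,X_\xi+\sin\theta\,X_\eta$. Choose $n-1$ of the
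$X_{F_j}$ which are independent at $z_*$. They are tangent to $\Sigma_1$
there, whereas $Y_\theta$ is not, since $\{\xi,\eta\}\ne0$. Together with
$Y_\theta$, they therefore form a basis of a Lagrangian plane for all
small $\epsilon$, including $\epsilon=0$. At $\epsilon=0$ their
determinant has the form $Z_1\cos\theta+Z_2\sin\theta$ with
$Z_1,Z_2\in\Cc$. As it never vanishes, it traces an ellipse once around
the origin. Hence $\mu=\pm2$, and the left-hand side of (\ref{eq:maslov})
is also $-1$.
\end{proof}

\section{Discussion}

The corank formula comes from a single property, (\ref{eq:shift}): the
span of the derivatives of the discriminant is closed under multiplication
by $x$ as far as degrees allow. This property does not depend on $q$ and
$p$ being real. The same argument therefore shows that, at every point of
$\Cc^{2n}$, the corank of $dF$ is the degree of the greatest common
divisor of the $g_r$ and $h_r$. Reality is needed only to make $L$ and
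$\Lbar$ diagonalisable, so that this divisor has one simple root for each
degenerate eigenvalue. One may ask whether a similar argument, with
modules of polynomial vectors in place of $W$, gives the corank for
periodic difference operators of higher order.

\end{document}
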